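\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Spectra of quasianalytic contractions]{Spectra, unitary asymptotes and negative powers of quasianalytic contractions}
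\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact subset $K$ of the closed unit disc and an absolutely continuous unitary operator $U$ are shown to be the spectrum and the unitary asymptote of a quasianalytic contraction $T$ if and only if $K$ is connected and $\sigma(U)\subset K$. All possible values of $\|T^{-1}\|$ are found. In particular, \cite[Question 2]{ks15} is answered completely. For $K$ lying on the unit circle, all possible orders of growth of $\log\|T^{-k}\|$ are found.
\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable. The set of bounded linear transformations from $\cH$ to $\cK$ is denoted by $\cL(\cH,\cK)$, and $\cL(\cH)=\cL(\cH,\cH)$. A \emph{contraction} is an operator of norm at most $1$. The symbols $\mathbb D$, $\mathbb T$ and $\mm$ stand for the open unit disc, the unit circle and the normalized Lebesgue measure on $\mathbb T$.

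A unitary operator $U\in\cL(\cK)$ is \emph{absolutely continuous} (a.c.), if its spectral measure $E$ vanishes on $\mm$-null sets. \emph{It is always assumed that $\cK\neq\{0\}$.} The \emph{support} of such an operator is the Borel set $\beta\subset\mathbb T$, unique up to a null set, such that $E(\tau)=0$ exactly when $\mm(\tau\cap\beta)=0$. Multiplication by the independent variable on $L^2(\beta)=L^2(\beta,\mm)$ is denoted by $U_\beta$.

Let $T\in\cL(\cH)$ be a contraction. Consider pairs $(X,U)$ in which $U$ is unitary, $X$ is bounded and $XT=UX$. Such a pair is a \emph{unitary asymptote} of $T$, if for every pair $(Y,V)$ of the same kind there is exactly one bounded $Z$ with $ZU=VZ$ and $ZX=Y$. The operator $U$ alone is also called the unitary asymptote. It exists and is unique up to unitary equivalence (possibly on the zero space, a case not considered here). Moreover, $\bigcup_{k\geq0}U^{-k}X\cH$ is dense in the space of $U$, and
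\begin{equation}\label{incl}\sigma(U)\subset\sigma(T).\end{equation}
For these facts see \cite[Ch. IX]{nfbk} and \cite[Sec. 1]{gam}.

The contraction $T$ is \emph{quasianalytic}, if $U$ is a.c. and
\begin{equation}\label{defquasi}
E(\tau)Xh\neq0\quad\text{whenever } 0\neq h\in\cH\text{ and }E(\tau)\neq0.
\end{equation}
In other words, $Xh$ lies in no proper hyperinvariant subspace of $U$ unless $h=0$. For such $T$ the support of $U$ is the \emph{quasianalytic spectral set} $\pi(T)$; see \cite{ks14}, \cite{gam}. A contraction similar to a quasianalytic one is quasianalytic and has the same unitary asymptote. A unitary operator is never quasianalytic. Quasianalytic contractions arose in the study of the hyperinvariant subspace problem; for the present state of that problem for contractions see \cite{suciu}.

The spectral behaviour of the wider class of $C_{10}$-contractions was described by Bercovici and K\'erchy \cite{bk}. The spectrum of a quasianalytic contraction is, in addition, connected. K\'erchy and Szalai \cite{ks15} asked how $\sigma(T)$ and $\pi(T)$ can be related, and gave partial answers. Their Question 2 concerns contractions for which $\sigma(T)=\pi(T)$ is a closed arc and $\|T^{-1}\|$ is large. Gamal' \cite{gam} constructed a quasianalytic contraction whose spectrum is a closed half-circle $J$ and whose unitary asymptote is $U_J$. The norm of its inverse is not estimated in \cite{gam}.

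In this paper the following is proved (Theorems \ref{main} and \ref{maingrowth}).

\smallskip
\emph{Let $K\subset\clos\mathbb D$ be any connected compact set, and let $U$ be any a.c. unitary operator with $\sigma(U)\subset K$. Then there is a quasianalytic contraction $T$ with spectrum $K$ and unitary asymptote $U$. If $0\notin K$, then $\|T^{-1}\|$ can be any number $c>1$ such that $c\geq1/\dist(0,K)$. If $K\subset\mathbb T$, then one can have $\log\|T^{-k}\|\leq\varphi(k)$ and $\log\|T^{-k}\|\asymp\varphi(k)$ for any positive nondecreasing subadditive sequence $\varphi(k)=o(k)$ with $\sum_k\varphi(k)/k^2=\infty$.}
\smallskip

The conditions on $K$, $U$ and $c$ are necessary, and if $K\subset\mathbb T$, then $\log\|T^{-k}\|$ always has the properties required of $\varphi$.

The contraction in \cite{gam} is obtained as a square root of another operator. The construction here is different. First, multiplication by the independent variable is considered on a sum of spaces of analytic functions on domains which shrink to $K$ (Secs. 4--7). Its unitary asymptote is $U_{K\cap\mathbb T}$. Then this asymptote is replaced by the given one, with the spectrum unchanged (Sec. 3). Both steps use a uniform version of quasianalyticity, introduced in Sec. 2.

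We write $\chi(z)=z$ and $\mathbf 1(z)=1$. The area measure is denoted by $\mathcal A$, and the Lebesgue measure of $\Delta\subset\mathbb R$ by $|\Delta|$. For positive sequences, $a_k\asymp b_k$ means that $a_k/b_k$ and $b_k/a_k$ are bounded.

\section{Sums of spaces}

In this section $U\in\cL(\cK)$ is an a.c. unitary operator with spectral measure $E$ and support $\beta$. A Hilbert space $\cH$ is called a \emph{$U$-space}, if it is a linear submanifold of $\cK$, the imbedding $X_\cH\colon\cH\to\cK$ is bounded, $U\cH\subset\cH$, and $T_\cH=U|_\cH$ is a contraction in the norm of $\cH$. For $\varepsilon>0$, the same space with the norm $\varepsilon^{-1}\|\cdot\|_\cH$ is denoted by $\varepsilon\cH$.

Suppose that $A\in\cL(\cE,\cK)$ and $AR=UA$ for a contraction $R\in\cL(\cE)$. Then $\cH=A\cE$ with the \emph{range norm} $\|f\|_\cH=\min\{\|x\|: Ax=f\}$ is a $U$-space, and $\|X_\cH^*g\|=\|A^*g\|$ for $g\in\cK$. In particular, let $\cH_n$ be $U$-spaces with $\sum_n\|X_{\cH_n}\|<\infty$. Their \emph{sum} $\cH=\sum_n\cH_n$ is the range of the mapping $\oplus_nf_n\mapsto\sum_nf_n$ defined on $\oplus_n\cH_n$. Thus
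\begin{equation}\label{dual}
\|X_\cH^*g\|^2=\sum_n\|X_{\cH_n}^*g\|^2,\qquad g\in\cK.
\end{equation}
The operation is associative, and finite sums of elements of the spaces $\cH_n$ are dense in $\cH$. If one of finitely many $U$-spaces contains the others, then their sum is this space with an equivalent norm.

Let $\cH\neq\{0\}$ be a $U$-space. Since $U$ has no eigenvalues, $\lambda\in\sigma(T_\cH)$ if and only if $T_\cH-\lambda I$ is not surjective. The range of $X_\cH^*$ is dense in $\cH$, and $T_\cH^*X_\cH^*=X_\cH^*U^*$. Therefore,
\begin{equation}\label{spec}
\lambda\in\sigma(T_\cH)\iff\inf\{\|X_\cH^*(U-\lambda I)^*g\| : \|X_\cH^*g\|\geq1\}=0,
\end{equation}
and, if $T_\cH$ is invertible,
\begin{equation}\label{negdual}
\|T_\cH^{-k}\|=\sup\{\|X_\cH^*U^kg\| : \|X_\cH^*g\|=1\},\qquad k\geq1.
\end{equation}

Set $[f]_\cH=\lim_k\|T_\cH^kf\|_\cH$. We will use two conditions on $\cH$.
\begin{itemize}
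\item[(A)] The set $\bigcup_{k\geq0}U^{-k}\cH$ is dense in $\cK$, and there is $C$ such that $[f]_\cH\leq C\|f\|_\cK$ for all $f\in\cH$.
\item[(Q)] If $\{f_j\}$ is bounded in $\cH$, $\tau_j\subset\beta$, $\inf_j\mm(\tau_j)>0$ and $\|E(\tau_j)f_j\|_\cK\to0$, then $f_j\to0$ weakly in $\cK$.
\end{itemize}
By continuity, it is enough to check the inequality in (A) on a dense subset of $\cH$. Condition (Q) is not affected by passing to an equivalent norm.

Fix an orthonormal basis $\{\xi_i\}_{i\geq1}$ of $\cK$ and set $\rho(f)=\sum_i2^{-i}|(f,\xi_i)|$. The norm $\rho$ does not exceed $\|\cdot\|_\cK$ and defines the weak topology on bounded sets. Hence (Q) is equivalent to the following: for all $\gamma,\eta>0$ there is $r>0$ such that
\begin{equation}\label{qq}
\|f\|_\cH\leq1,\quad\tau\subset\beta,\quad\mm(\tau)\geq\gamma,\quad\|E(\tau)f\|_\cK\leq r\quad\Longrightarrow\quad\rho(f)\leq\eta.
\end{equation}

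\begin{lemma}\label{lemaq}
If a $U$-space $\cH$ satisfies \textup{(A)} and \textup{(Q)}, then $T_\cH$ is a quasianalytic contraction with unitary asymptote $(X_\cH,U)$.
\end{lemma}

\begin{proof}
Let $YT_\cH=VY$, where $V$ is unitary. Then $\|Yf\|=\|YT_\cH^kf\|$ for all $k$, so $\|Yf\|\leq C\|Y\|\|f\|_\cK$. Therefore, the formula $ZU^{-k}f=V^{-k}Yf$ ($f\in\cH$, $k\geq0$) defines a bounded transformation on $\cK$. It satisfies $ZU=VZ$ and $ZX_\cH=Y$, and is determined by these relations. To obtain \eqref{defquasi}, apply (Q) to constant sequences.
\end{proof}

\begin{lemma}\label{lemsum}
Let $K\subset\clos\mathbb D$ be a nonempty compact set. To every $N\geq1$ and every $U$-space $\cS$ which satisfies \textup{(Q)} and $K\subset\sigma(T_\cS)$, one can assign a number $r_N(\cS)>0$ so that the following holds.

Let $\cH=\sum_{n\geq1}\cH_n$. Suppose that for every $N$ the space $\cS_N=\sum_{n\leq N}\cH_n$ satisfies \textup{(Q)}, $K\subset\sigma(T_{\cS_N})$, and
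\begin{equation}\label{tail}
\sum_{n>N}\|X_{\cH_n}\|\leq r_N(\cS_N).
\end{equation}
Then $\cH$ satisfies \textup{(Q)}, and $K\subset\sigma(T_\cH)$.
\end{lemma}

\begin{proof}
Let $N$ and $\cS$ be given. By \eqref{spec} and the compactness of $K$, there are finitely many $g_i\in\cK$ such that $\|X_\cS^*g_i\|=1$ and
$$\min_i\|X_\cS^*(U-\lambda I)^*g_i\|<1/N\quad\text{for every }\lambda\in K.$$
Choose $r_N=r_N(\cS)\leq1/N$ so that $2r_N\|g_i\|\leq1/N$ for all $i$, and \eqref{qq} holds for $\cS$ with $\gamma=\eta=1/N$ and $r=2r_N$.

Now let $\cH$ be as in the statement, and take $\cS=\cS_N$. By \eqref{dual} and \eqref{tail}, $\|X_\cH^*g_i\|\geq1$ and $\min_i\|X_\cH^*(U-\lambda I)^*g_i\|\leq2/N$ for $\lambda\in K$. Since $N$ is arbitrary, $K\subset\sigma(T_\cH)$.

Suppose that $\|f\|_\cH\leq1$, $\tau\subset\beta$, $\mm(\tau)\geq1/N$ and $\|E(\tau)f\|_\cK\leq r_N$. There is $s\in\cS_N$ with $\|s\|_{\cS_N}\leq1$ and $\|f-s\|_\cK\leq r_N$. Then $\|E(\tau)s\|_\cK\leq2r_N$, so $\rho(s)\leq1/N$ and $\rho(f)\leq2/N$. This gives \eqref{qq} for $\cH$.
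\end{proof}

Condition \eqref{tail} holds if $\|X_{\cH_{n+1}}\|\leq2^{-n}\min_{N\leq n}r_N(\cS_N)$ for all $n$. Thus it can be met by choosing the summands one after another.

\begin{remark}
Sums of this kind and the formula \eqref{dual} go back to Aronszajn \cite{aron}. The idea that very fast lacunary approximation forces quasianalyticity is due to S.~N.~Bernstein.
\end{remark}

\section{Change of unitary asymptote}

In this section $\sigma\subset\mathbb T$ is a Borel set, $\mm(\sigma)>0$, $\cH\subset L^2(\sigma)$ is a $U_\sigma$-space satisfying (A) and (Q), and $T=T_\cH$. Set
$$\mathbf H=\cH\oplus\cH\oplus\cdots\subset\mathbf L=L^2(\sigma,\ell^2).$$
The space $\mathbf H$ satisfies (A) with respect to multiplication by $\chi$ on $\mathbf L$. The coordinates of $h\in\mathbf L$ in the standard basis $\{e_i\}_{i\geq1}$ of $\ell^2$ are denoted by $h^{(i)}$. For an $\ell^2$-valued function $v$, the scalar function $z\mapsto(h(z),v(z))_{\ell^2}$ is denoted by $\langle h,v\rangle$.

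\begin{lemma}\label{lemv}
There is a measurable function $v\colon\mathbb T\to\ell^2$ such that $\|v(z)-e_1\|\leq1/2$ for all $z$, and the following holds. If $\{h_j\}$ is bounded in $\mathbf H$, $\tau_j\subset\sigma$, $\inf_j\mm(\tau_j)>0$ and $\|\langle h_j,v\rangle\|_{L^2(\tau_j)}\to0$, then $h_j\to0$ weakly in $\mathbf L$.
\end{lemma}

\begin{proof}
For every $N$ divide $\mathbb T$ into $4^N$ equal arcs, each partition refining the previous one. Call $v_N\colon\mathbb T\to\mathbb C^N\subset\ell^2$ \emph{generic}, if it is constant on each of these arcs and its values on any $N$ different arcs are linearly independent.

Let $v_N$ be generic, $\|v_N\|_\infty\leq2$. We claim that there is $t_N\in(0,1)$ such that the conditions
\begin{equation}\label{generic}
\begin{gathered}
\|h\|_{\mathbf H}\leq1,\qquad\tau\subset\sigma,\qquad\mm(\tau)\geq2N4^{-N},\\
\|\langle h,v_N\rangle\|_{L^2(\tau)}\leq(1+\|X_\cH\|)t_N
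\end{gathered}
\end{equation}
imply $\rho(h^{(i)})\leq1/N$ for $i\leq N$. Indeed, the arcs which meet $\tau$ in measure less than $N16^{-N}$ cover a part of $\tau$ of measure less than $N4^{-N}$. Hence there are $N$ arcs each of which meets $\tau$ in measure at least $N16^{-N}$. Let $a_1,\dots,a_N$ be the values of $v_N$ on them. The functions $\langle h,a_l\rangle$ belong to $\cH$ and have norm at most $2$. By \eqref{qq}, the numbers $\rho(\langle h,a_l\rangle)$ are as small as we wish, uniformly in $h$ and $\tau$, if $t_N$ is small. The functions $h^{(1)},\dots,h^{(N)}$ are linear combinations of the $\langle h,a_l\rangle$, with coefficients from a finite set depending only on $v_N$. The claim follows.

Set $v_1=e_1$. Tuples of vectors in general position are dense among all tuples. So we can choose generic functions $v_{N+1}$ successively with
$$\|v_{N+1}-v_N\|_\infty\leq2^{-N-1}\min(t_1,\dots,t_N).$$
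All of them, and their limit $v$, are within $1/2$ of $e_1$, and $\|v-v_N\|_\infty\leq t_N$.

Let $h_j$, $\tau_j$ be as in the statement, with $\|h_j\|_{\mathbf H}\leq1$. For each large $N$, \eqref{generic} holds for $h_j$, $\tau_j$ when $j$ is large enough. Thus $\rho(h_j^{(i)})\to0$ for every $i$, and $h_j\to0$ weakly.
\end{proof}

\begin{theorem}\label{thmchange}
Let $U$ be an a.c. unitary operator with support $\beta\subset\sigma$. Then there is a quasianalytic contraction $R$ with unitary asymptote $U$ such that $\sigma(R)=\sigma(T)$ and, if $T$ is invertible,
$$\|R^{-k}\|\leq\|T^{-k}\|,\qquad k\geq1.$$
If $\|T^{-k}\|\to\infty$, one can also have $\|R^{-k}\|\geq\frac12\|T^{-k}\|^{1/2}$ for all $k\geq1$.
\end{theorem}

\begin{proof}
\emph{A model of $U$.} Let $v$ be from Lemma \ref{lemv}. The vectors $v(z),e_2,e_3,\dots$ are linearly independent and complete in $\ell^2$. Orthonormalizing them, we get a basis $\{u_i(z)\}_{i\geq1}$ which depends measurably on $z$. Let $n_U\colon\mathbb T\to\{0,1,\dots,\infty\}$ be the multiplicity function of $U$, and let $P(z)$ be the orthogonal projection onto the closed span of the $u_i(z)$ with $i\leq n_U(z)$. We may assume that $U$ is multiplication by $\chi$ on $\cK=P\mathbf L$.

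On $\beta$ we have $Pv=v$, so $\langle h,v\rangle=\langle Ph,v\rangle$ there. By Lemma \ref{lemv}, $P$ is injective on $\mathbf H$, and the $U$-space $\cG_1=P\mathbf H$ with the range norm satisfies (Q). The operator $T_{\cG_1}$ is unitarily equivalent to $T\oplus T\oplus\cdots$.

\emph{Construction of $R$.} We use the following factorization theorem (see \cite[Proposition V.4.2]{nfbk}). If $W\colon\mathbb T\to\cL(\ell^2)$ is measurable and $\varepsilon^2I\leq W\leq I$ for some $\varepsilon>0$, then $W=\Theta^*\Theta$ a.e. for a bounded analytic function $\Theta\colon\mathbb D\to\cL(\ell^2)$. Apply it to $W(\overline z)$ and pass to $\Theta(\overline z)^*$. In this way, for any $\varepsilon_n\in(0,1]$ we obtain a bounded analytic function $B_n$ such that
\begin{equation}\label{bb}
B_nB_n^*=\varepsilon_n^2P+(I-P)\quad\text{a.e. on }\mathbb T.
\end{equation}
Then $\|B_n\|_\infty\leq1$ and $\|PB_n\|_\infty\leq\varepsilon_n$. We take $\varepsilon_1=1$ and $B_1=I$.

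Multiplication by $B_n$ is a contraction on $\mathbf H$. Indeed, this is true for the Fej\'er means of $B_n$, because $T$ has a unitary dilation. These means converge to $B_n$ strongly as operators on $\mathbf L$, and the unit ball of $\mathbf H$ is weakly compact.

Let $\cG_n=PB_n\mathbf H$ with the range norm. Then $\|X_{\cG_n}\|\leq\varepsilon_n\|X_\cH\|$, and $\cG_n$ is contractively contained in $\cG_1$. Hence $\cS_N=\sum_{n\leq N}\cG_n$ coincides with $\cG_1$ as a set, and
\begin{equation}\label{sqrtn}
\|f\|_{\cS_N}\leq\|f\|_{\cG_1}\leq\sqrt N\|f\|_{\cS_N}.
\end{equation}
So $\cS_N$ satisfies (Q), and $\sigma(T_{\cS_N})=\sigma(T)$. Choose $\varepsilon_2,\varepsilon_3,\dots$ successively so that \eqref{tail} holds with $K=\sigma(T)$. Set $\cG=\sum_n\cG_n$ and $R=T_\cG$. By Lemma \ref{lemsum}, $\cG$ satisfies (Q) and $\sigma(T)\subset\sigma(R)$.

The quotient mapping $\oplus_nh_n\mapsto\sum_nPB_nh_n$ of $\oplus_n\mathbf H$ onto $\cG$ intertwines an orthogonal sum of copies of $T$ with $R$. Therefore, $R-\lambda I$ is surjective for $\lambda\notin\sigma(T)$, and $\sigma(R)=\sigma(T)$. For the same reason $\|R^{-k}\|\leq\|T^{-k}\|$, if $T$ is invertible.

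\emph{Condition} (A). The set $\bigcup_k\chi^{-k}P\mathbf H$ is dense in $\cK$. Put $p(h)=[Ph]_\cG$ for $h\in\mathbf H$. This is a seminorm, and $p(\chi h)=p(h)$. By the definition of the norm in $\cG$ and by (A) for $\mathbf H$,
\begin{equation}\label{pp}
p\Bigl(\sum_{n=1}^NB_nh_n\Bigr)\leq C\Bigl(\sum_{n=1}^N\|h_n\|_{\mathbf L}^2\Bigr)^{1/2},\qquad h_1,\dots,h_N\in\mathbf H,
\end{equation}
with $C$ independent of $N$. In particular, $p(h)\leq C\|h\|_{\mathbf L}$. Extend $p$ by the rule $p(\chi^{-k}h)=p(h)$, and then by continuity, to a seminorm on $\mathbf L$. Then \eqref{pp} holds for all $h_n\in\mathbf L$.

Let $u\in\mathbf L$, $Pu=0$. Take $h_n=B_n^*u$. By \eqref{bb}, $B_nh_n=u$, so \eqref{pp} gives $Np(u)\leq C\sqrt N\|u\|_{\mathbf L}$ for every $N$. Thus $p(u)=0$. Consequently,
$$[Ph]_\cG=p(h)=p(Ph)\leq C\|Ph\|_\cK,\qquad h\in\mathbf H.$$
Since $P\mathbf H$ is dense in $\cG$, (A) is proved. By Lemma \ref{lemaq}, $R$ is quasianalytic with unitary asymptote $U$.

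\emph{The lower estimate.} Suppose that $\|T^{-k}\|\to\infty$. For each $N$ there are finitely many $k$ with $N\leq\|T^{-k}\|<N+1$. When $\cS_N$ has been constructed, use \eqref{negdual} to choose for each such $k$ a vector $g_k$ with
$$\|X_{\cS_N}^*g_k\|=1,\qquad\|X_{\cS_N}^*U^kg_k\|\geq\tfrac34\|T_{\cS_N}^{-k}\|.$$
Decrease the bound in \eqref{tail} so that it is at most $1/(2\|g_k\|)$ for these $k$. By \eqref{dual}, $\|X_\cG^*g_k\|\leq3/2$. By \eqref{dual}, \eqref{negdual} and \eqref{sqrtn},
\[
\|R^{-k}\|\geq\tfrac12\|T_{\cS_N}^{-k}\|\geq\frac{\|T^{-k}\|}{2\sqrt N}\geq\tfrac12\|T^{-k}\|^{1/2}.\qedhere
\]
\end{proof}

\section{Estimate in a rectangle}

Set $\Pi=\{t+\ii u: |t|<4,\ 0<u<4\}$. The values of $F\in H^\infty(\Pi)$ on $(-4,4)$ are its nontangential limits. The next lemma is a form of the two-constants theorem.

\begin{lemma}\label{lemrect}
For every $\gamma\in(0,1]$ there are $C>0$ and $\theta\in(0,1)$ with the following property. If $F\in H^\infty(\Pi)$, $0\leq y\leq1$, $\Delta\subset(-2,2)$ and $|\Delta|\geq\gamma$, then
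$$|F(\ii)|^2\leq CM^{1-\theta}\Bigl(\int_\Delta|F(t+\ii y)|^2\dd t\Bigr)^\theta,$$
where $M=\int_\Pi|F|^2\dd\mathcal A+\int_{-4}^4|F(t+\ii y)|^2\dd t$.
\end{lemma}

\begin{proof}
We may assume that $M=1$. Denote the integral over $\Delta$ by $s$; then $0<s\leq1$. By the mean value inequality,
\begin{equation}\label{mean}
|F(t+\ii u)|\leq1/\min(u,1),\qquad|t|\leq3,\quad0<u\leq3.
\end{equation}
Let $G=\{t+\ii u: |t|<3,\ y<u<y+2\}$ and $D_0=\{\zeta: |\zeta-3\ii/2|\leq1/4\}$. Let $\omega$ be the harmonic measure of $G$ at a point $\zeta\in D_0$. The domain $G$ is a translate of a fixed rectangle, and $\dist(\zeta,\partial G)\geq1/4$. Hence the density of $\omega$ with respect to arc length is at most $C_1$ on $\partial G$ and at least $1/C_1$ on $(-2,2)+\ii y$, where $C_1$ is an absolute constant.

Use $\log^+|F|^2\leq|F|^2$ on the lower side of $G$ and \eqref{mean} on the other sides. This gives $\int\log^+|F|^2\dd\omega\leq C_2$ with an absolute constant $C_2$. Set $a=\omega(\Delta+\ii y)$; then $a\geq\gamma/C_1$. By subharmonicity and Jensen's inequality,
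$$\log|F(\zeta)|^2\leq C_2+a\log\frac{C_1s}{a}\leq C_2+C_1+\frac{\gamma}{C_1}\log s,\qquad\zeta\in D_0.$$
The fixed domain $\{t+\ii u: |t|<3,\ 1/2<u<3\}\setminus D_0$ contains the point $\ii$, and $|F|\leq2$ in it by \eqref{mean}. The two-constants theorem for this domain completes the proof.
\end{proof}

\section{Construction of a contraction with given spectrum}

Let $K\subset\clos\mathbb D$ be a connected compact set, let $\sigma=K\cap\mathbb T$, and suppose that $\mm(\sigma)>0$. Fix $r_0\in[0,1)$ with $r_0\leq\dist(0,K)$, and a nonincreasing sequence $\delta_n\to0$ with $0<\delta_n<(1-r_0)/2$. Set $d_n=\delta_n/8$,
\begin{align*}
\Omega_n&=\{z: r_0<|z|<1,\ \dist(z,K)<\delta_n\},\\
\Gamma_n&=\{z\in\mathbb T: \dist(z,K)<\delta_n\}.
\end{align*}
Then $K\subset\clos\Omega_n$ and $\bigcap_n\Gamma_n=\sigma$. The open set $\Omega_n$ is connected. Indeed, it is the union of the connected sets $\{z: r_0<|z|<1,\ |z-\lambda|<\delta_n\}$, $\lambda\in K$; two of them intersect if their centres are less than $\delta_n$ apart; and $K$ is connected.

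Define a finite measure $\nu$ on $\mathbb D$ and norms $\|\cdot\|_n$ by
\begin{gather*}
\nu=\mathcal A|_{\mathbb D}+\sum_{l\geq1}\frac1{2^l\delta_l}\mathcal A|_{\{1-\delta_l<|z|<1\}},\\
\|f\|_n^2=\int_{\Gamma_n}|f|^2\dd\mm+\int_{\Omega_n}|f|^2\dd\nu.
\end{gather*}
Functions from $H^\infty(\Omega_n)$ have nontangential limits a.e. on $\Gamma_n$. Let $\cE_n$ be the closure of $H^\infty(\Omega_n)$ in $L^2(\mm|_{\Gamma_n}+\nu|_{\Omega_n})$. Since $\nu\geq\mathcal A$ on $\mathbb D$, the elements of $\cE_n$ are analytic in $\Omega_n$, and convergence in $\cE_n$ implies locally uniform convergence in $\Omega_n$. Restriction is a contraction from $\cE_n$ to $\cE_{n+1}$.

For $f\in\cE_n$ put $\widetilde f(\zeta)=f(\ee^{\ii\zeta})$. If $\psi\in C^1(\mathbb R)$ has compact support, and $\ee^{\ii(t+\ii u)}\in\Omega_n\cup\Gamma_n$ for $t\in\operatorname{supp}\psi$ and $0\leq u\leq y$, then
\begin{equation}\label{green}
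\int\widetilde f(t)\psi(t)\dd t=\int\widetilde f(t+\ii y)\psi(t)\dd t+\ii\int_0^y\!\!\int\widetilde f(t+\ii u)\psi'(t)\dd t\dd u.
\end{equation}
For bounded $f$ this follows by differentiating $\int\widetilde f(t+\ii u)\psi(t)\dd t$ in $u$. The general case follows by continuity.

Let $\ee^{\ii x_0}\in\sigma$ and $d=d_n$. Since $|\ee^{\ii\zeta}-1|\leq|\zeta|$ for $\operatorname{Im}\zeta\geq0$, the mapping $\zeta\mapsto\ee^{\ii\zeta}$ takes the rectangle $\{t+\ii u: |t-x_0|<5d,\ 0<u<5d\}$ into $\Omega_n$, and its lower side into $\Gamma_n$. Suppose that $|x-x_0|<d$, $0\leq y\leq d$, $\Delta\subset(x-2d,x+2d)$ and $|\Delta|\geq\gamma d$. Lemma \ref{lemrect} applied to $\widetilde f(x+d\zeta)$ gives
\begin{equation}\label{local}
\begin{gathered}
d\,|\widetilde f(x+\ii d)|^2\leq CM(x)^{1-\theta}\Bigl(\int_\Delta|\widetilde f(t+\ii y)|^2\dd t\Bigr)^\theta,\quad\text{where}\\
M(x)=\int_{x-4d}^{x+4d}\Bigl(|\widetilde f(t+\ii y)|^2+\frac1d\int_0^{4d}|\widetilde f(t+\ii u)|^2\dd u\Bigr)\dd t.
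\end{gathered}
\end{equation}
Here $C$ and $\theta$ depend only on $\gamma$. By continuity, \eqref{local} holds for all $f\in\cE_n$.

\begin{lemma}\label{lemen}
The restriction $f\mapsto f|_\sigma$ is injective on $\cE_n$. It makes $\cE_n$ a $U_\sigma$-space which satisfies \textup{(Q)}, and $K\subset\sigma(T_{\cE_n})$.
\end{lemma}

\begin{proof}
Suppose that $f_j\to f$ weakly in $\cE_n$, $\tau_j\subset\sigma$, $\inf_j\mm(\tau_j)>0$ and $\|f_j\|_{L^2(\tau_j)}\to0$. We show that $f=0$. Set $d=d_n$. Cover $\sigma$ by finitely many arcs $\{\ee^{\ii t}: |t-x_0|<d\}$ with $\ee^{\ii x_0}\in\sigma$. After passing to a subsequence, there are one such $x_0$ and $\gamma\in(0,1]$ for which all the sets
$$\Delta_j=\{t: |t-x_0|<d,\ \ee^{\ii t}\in\tau_j\}$$
have measure at least $\gamma d$. By \eqref{local} with $y=0$, we have $\widetilde f_j(x+\ii d)\to0$ for $|x-x_0|<d$. So $f$ vanishes on an arc in $\Omega_n$, and hence everywhere in $\Omega_n$. By \eqref{green}, $f=0$ a.e. on $\Gamma_n$, too.

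Constant sequences now give the injectivity, and the weak compactness of balls in $\cE_n$ gives (Q). For $\lambda\in\Omega_n$ the nonzero functional $f\mapsto f(\lambda)$ annihilates the range of $T_{\cE_n}-\lambda I$. Thus $K\subset\clos\Omega_n\subset\sigma(T_{\cE_n})$.
\end{proof}

From now on we regard $\cE_1\subset\cE_2\subset\dots\subset L^2(\sigma)$. All these imbeddings are contractive.

\begin{proposition}\label{propk}
Let $\varepsilon_n>0$, $\sum_n\varepsilon_n<\infty$, and $\cH=\sum_n\varepsilon_n\cE_n$. Then $\cH$ satisfies \textup{(A)} and $\sigma(T_\cH)\subset K$. If $r_0>0$, then $\|T_\cH^{-1}\|\leq1/r_0$. The numbers $\varepsilon_n$ can be chosen so that $\cH$ satisfies \textup{(Q)} and $\sigma(T_\cH)=K$.
\end{proposition}

\begin{proof}
Let $\lambda\notin K$. Choose $N$ with $\delta_N<\dist(\lambda,K)$. Multiplication by $(\chi-\lambda)^{-1}$ is bounded on $\cE_n$ uniformly in $n\geq N$. Every $f\in\cH$ can be written as $\sum_{n\geq N}\varepsilon_nf_n$ with $\sum_n\|f_n\|_n^2<\infty$, because $\cE_n\subset\cE_N$ for $n<N$. Dividing term by term, we see that $T_\cH-\lambda I$ is surjective. So $\sigma(T_\cH)\subset K$. If $r_0>0$, multiplication by $\chi^{-1}$ has norm at most $1/r_0$ on every $\cE_n$, and therefore on $\cH$.

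Since $\mathbf 1\in\cH$, the density condition in (A) holds. Let $f\in\cE_n$, let $l\geq n$, and let $g$ be a trigonometric polynomial. For large $k$ the function $\chi^kg$ is an analytic polynomial, and
$$\|\chi^kf\|_\cH\leq\varepsilon_1^{-1}\|\chi^kg\|_1+\varepsilon_l^{-1}\|\chi^kf-\chi^kg\|_l.$$
As $k\to\infty$, the integrals with respect to $\nu$ tend to zero. Hence
$$[f]_\cH\leq\varepsilon_1^{-1}\|g\|_{L^2(\Gamma_1)}+\varepsilon_l^{-1}\|f-g\|_{L^2(\Gamma_l)}.$$
Let $g$ tend in $L^2(\mathbb T)$ to the function equal to $f$ on $\Gamma_l$ and to $0$ elsewhere. We get $[f]_\cH\leq\varepsilon_1^{-1}\|f\|_{L^2(\Gamma_l)}$. Letting $l\to\infty$, we get $[f]_\cH\leq\varepsilon_1^{-1}\|f\|_{L^2(\sigma)}$. Since $\bigcup_n\cE_n$ is dense in $\cH$, (A) is proved.

The partial sum $\sum_{n\leq N}\varepsilon_n\cE_n$ is $\cE_N$ with an equivalent norm, and the imbedding of $\varepsilon_n\cE_n$ into $L^2(\sigma)$ has norm at most $\varepsilon_n$. So the last assertion follows from Lemmas \ref{lemen} and \ref{lemsum}.
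\end{proof}

\section{Quasianalyticity in the case of an arc}

Proposition \ref{propk} does not say how fast $\varepsilon_n$ must decrease. For arcs this can be made precise. In this section the construction of Sec. 5 is used with
\begin{equation}\label{arc}
\begin{gathered}
K=\sigma=J=\{\ee^{\ii t}: t\in\cI\},\qquad\cI=[0,L],\qquad0<L\leq2\pi,\\
r_0=0,\qquad\varepsilon_n=\exp(-2^n),\qquad\cH=\sum_n\varepsilon_n\cE_n.
\end{gathered}
\end{equation}
Write $f\in\cH$ as $f=\sum_j\varepsilon_jf_j$ with $\sum_j\|f_j\|_j^2=\|f\|_\cH^2$, and set $s_n=\sum_{j\leq n}\varepsilon_jf_j$. Since $\sum_j\varepsilon_j\leq1$ and $\sum_{j>n}\varepsilon_j\leq2\varepsilon_n^2$, we have for $l\geq n$
\begin{equation}\label{partial}
\begin{gathered}
\|s_n\|_n\leq\|f\|_\cH,\qquad\|s_l-s_n\|_l\leq2\varepsilon_n^2\|f\|_\cH,\\
\|f-s_n\|_{L^2(J)}\leq2\varepsilon_n^2\|f\|_\cH.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemline}
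Let $\gamma\in(0,1]$, and let $\theta$ be from Lemma \ref{lemrect}. There is $C\geq2\pi$, depending only on $\gamma$, with the following property. Let $l\geq n$, $y\in\{0,d_l\}$, $f\in\cE_n$ and $\|f\|_n\leq1$. Then
\begin{equation}\label{apriori}
\int_{-4d_n}^{L+4d_n}\Bigl(|\widetilde f(t+\ii y)|^2+\frac1{d_n}\int_0^{4d_n}|\widetilde f(t+\ii u)|^2\dd u\Bigr)\dd t\leq C2^l.
\end{equation}
Furthermore, for a measurable set $\Delta\subset\cI$ put
$$\Delta^{(n)}=\{x\in\cI: |\Delta\cap(x-2d_n,x+2d_n)|\geq\gamma d_n\}.$$
Then
\begin{equation}\label{spread}
\int_{\Delta^{(n)}}|\widetilde f(x+\ii d_n)|^2\dd x\leq C2^l\Bigl(\int_\Delta|\widetilde f(t+\ii y)|^2\dd t\Bigr)^\theta.
\end{equation}
\end{lemma}

\begin{proof}
The mapping $\zeta\mapsto\ee^{\ii\zeta}$ takes the rectangle $(-5d_n,L+5d_n)\times(0,4d_l)$ into $\Omega_n\cap\{|z|>1-\delta_l\}$. It is at most two-to-one there, and its Jacobian is at least $1/\ee$. By the definition of $\nu$, the integral of $|\widetilde f|^2$ over this rectangle is at most $2\ee\,2^l\delta_l$. The case $l=n$ of this estimate bounds the second term in \eqref{apriori}. For $y=d_l$ the first term is bounded by the same estimate and the mean value inequality on discs of radius $d_l$. For $y=0$ it is at most $4\pi$ by the definition of $\|\cdot\|_n$.

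For $x\in\Delta^{(n)}$ apply \eqref{local} to the set $\Delta\cap(x-2d_n,x+2d_n)$, and integrate in $x$. By H\"older's inequality and Fubini's theorem, the left side of \eqref{spread} is at most a constant multiple of
$$\Bigl(\frac1{d_n}\int_\cI M(x)\dd x\Bigr)^{1-\theta}\Bigl(4\int_\Delta|\widetilde f(t+\ii y)|^2\dd t\Bigr)^\theta.$$
The expression in the first parentheses is at most $8$ times the left side of \eqref{apriori}. This gives \eqref{spread}, after $C$ is enlarged.
\end{proof}

\begin{theorem}\label{thmq}
If $\sum_n\delta_n=\infty$, then the space $\cH$ from \eqref{arc} satisfies \textup{(Q)}.
\end{theorem}

\begin{proof}
Fix $\gamma\in(0,1/2]$, and take $C$ and $\theta$ from Lemma \ref{lemline}. Choose an integer $q$ with $\theta2^q\geq2$; then $\varepsilon_{n+q}^\theta\leq\varepsilon_n^2$. Choose $n_0$ so that for $n\geq n_0$
\begin{equation}\label{nzero}
d_n\leq L,\qquad8C2^{n+q}\varepsilon_n^4\leq\varepsilon_n^2,\qquad C2^{n+q}(3\varepsilon_n^2)^\theta\leq\varepsilon_n^\theta.
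\end{equation}
Let $\|f\|_\cH\leq1$, let $s_n$ be as in \eqref{partial}, and let $\Delta\subset\cI$, $|\Delta|\geq2\gamma L$. Call an interval $\cI'\subset\cI$ \emph{$n$-good}, if
$$\int_{\cI'}|\widetilde s_n(x+\ii d_n)|^2\dd x\leq\varepsilon_n^\theta.$$
For $n\geq n_0$ the following two assertions hold.

\smallskip
(a) \emph{If $\int_\Delta|\widetilde f(t)|^2\dd t\leq\varepsilon_n^2$, then there is an $n$-good interval of length at least $\min(L,2d_n)$.}

By \eqref{partial} and \eqref{nzero}, $\int_\Delta|\widetilde s_n(t)|^2\dd t\leq2\varepsilon_n^2+16\pi\varepsilon_n^4\leq3\varepsilon_n^2$. By \eqref{spread} with $y=0$, $l=n$, and by \eqref{nzero}, every interval contained in $\Delta^{(n)}$ is $n$-good. The interval $\cI$ is covered by at most $2L/d_n$ of its subintervals of length $d_n$. One of them meets $\Delta$ in measure at least $\gamma d_n$, and its $d_n$-neighbourhood in $\cI$ is contained in $\Delta^{(n)}$.

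\smallskip
(b) \emph{If $\cI'$ is $(n+q)$-good and $|\cI'|\geq d_n$, then there is an $n$-good interval of length at least $\min(L,|\cI'|+d_n)$.}

Apply \eqref{apriori}, with $n+q$ in place of $n$ and $l$, to a multiple of $s_{n+q}-s_n$. Together with \eqref{partial} and \eqref{nzero} this gives
$$\int_{\cI'}|\widetilde s_n(t+\ii d_{n+q})|^2\dd t\leq2\varepsilon_{n+q}^\theta+8C2^{n+q}\varepsilon_n^4\leq3\varepsilon_n^2.$$
The $d_n$-neighbourhood of $\cI'$ in $\cI$ is contained in $(\cI')^{(n)}$. It is $n$-good by \eqref{spread} with $l=n+q$, $y=d_l$, and by \eqref{nzero}.

\smallskip
Fix $n\geq n_0$. Since $\{d_j\}$ is nonincreasing and not summable, there is $N\equiv n\pmod q$, $N\geq n$, such that $d_n+d_{n+q}+\dots+d_N\geq L$. The number $N$ does not depend on $f$ or $\Delta$. Suppose that
\begin{equation}\label{small}
\int_\Delta|\widetilde f(t)|^2\dd t\leq\varepsilon_N^2.
\end{equation}
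We claim that for $l=N,N-q,\dots,n$ there is an $l$-good interval of length at least $\min(L,d_l+d_{l+q}+\dots+d_N)$. For $l=N$ this follows from (a). Let $\cI'$ be the interval found for $l+q$. If $|\cI'|\geq d_l$, use (b). Otherwise $2d_l\geq|\cI'|+d_l$, and (a) gives the required interval. The claim is proved, and so $\cI$ itself is $n$-good.

Let $\psi\in C^1(\mathbb R)$ have compact support in $(0,L)$. Apply \eqref{green} to $s_n$ with $y=d_n$. The integral of $|\widetilde s_n|^2$ over $\cI\times(0,d_n)$ is at most $\ee$, because $\nu\geq\mathcal A$. By the Cauchy--Schwarz inequality and \eqref{partial},
\begin{equation}\label{weak}
\Bigl|\int\widetilde f(t)\psi(t)\dd t\Bigr|\leq C_\psi\bigl(\varepsilon_n^2+\varepsilon_n^{\theta/2}+d_n^{1/2}\bigr),
\end{equation}
where $C_\psi$ depends only on $\psi$.

Now consider sequences of functions and sets as in (Q), the functions being in the unit ball of $\cH$. For a suitable $\gamma$ and every $n\geq n_0$, all but finitely many terms satisfy \eqref{small}, and hence \eqref{weak}. The right side of \eqref{weak} tends to $0$ as $n\to\infty$, and the functions $\psi$ are dense in $L^2(0,L)$. Thus the sequence tends to zero weakly.
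\end{proof}

\begin{remark}
Theorem \ref{thmq} is a uniform variant of Beurling's quasianalyticity theorem \cite[Ch. VII.B.5]{koosis}, on which \cite[Sec. 6]{gam} is based. The uniformity with respect to the set is what Lemma \ref{lemv} needs.
\end{remark}

\section{Norms of negative powers}

\begin{lemma}\label{lempowers}
Let $\cH$ be defined by \eqref{arc}, and let $T=T_\cH$. Then
\begin{equation}\label{upper}
\log\|T^{-k}\|\leq\min(2k\delta_1,\ 2^n+2k\delta_n),\qquad k,n\geq1.
\end{equation}
For every $a>0$ there are $b>0$ and $n_1$ such that
\begin{equation}\label{lower}
\log\|T^{-k}\|\geq b2^n\quad\text{whenever }n\geq n_1\text{ and }k\delta_n\geq a2^n.
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq n$, multiplication by $\chi^{-k}$ on $\cE_j$ has norm at most $(1-\delta_n)^{-k}\leq\ee^{2k\delta_n}$. With $n=1$ this gives the first bound in \eqref{upper}. In the notation of \eqref{partial},
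$$f=\varepsilon_n(\varepsilon_n^{-1}s_n)+\sum_{j>n}\varepsilon_jf_j\quad\text{and}\quad\|s_n\|_n^2\leq\sum_{j\leq n}\|f_j\|_j^2.$$
Hence $\|\chi^{-k}f\|_\cH\leq\varepsilon_n^{-1}\ee^{2k\delta_n}\|f\|_\cH$, which is the second bound.

To prove \eqref{lower}, take $f=\chi^{-k}$, and set $g=\mathbf 1-\chi^ks_n$ and $B=\|f\|_\cH+\|\mathbf 1\|_1$. By \eqref{partial}, $\|s_n\|_n\leq B$, $\|g\|_n\leq B$ and $\|g\|_{L^2(J)}\leq2B\varepsilon_n^2$. Let $d_n\leq L$ and $\gamma=1$; then $\cI^{(n)}=\cI$. Apply \eqref{spread} to $g/B$ with $y=0$, and \eqref{apriori} to $s_n/B$ with $y=d_n$, in both cases with $l=n$. Since $1=\widetilde g(\zeta)+\ee^{\ii k\zeta}\widetilde s_n(\zeta)$ on $\cI+\ii d_n$, we obtain
$$L\leq C'2^nB^2\bigl(\varepsilon_n^{4\theta}+\ee^{-2kd_n}\bigr)$$
with an absolute constant $C'$. If $k\delta_n\geq a2^n$, the last factor is at most $2\exp(-2^n\min(4\theta,a/4))$. Since $B\leq\|T^{-k}\|\|\mathbf 1\|_\cH+\|\mathbf 1\|_1$, \eqref{lower} follows.
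\end{proof}

A sequence $\{\varphi(k)\}_{k\geq1}$ will be called \emph{admissible}, if it is positive and nondecreasing, $\varphi(j+k)\leq\varphi(j)+\varphi(k)$ for all $j,k$, and $\varphi(k)=o(k)$.

\begin{proposition}\label{propphi}
Let $\varphi$ be admissible, and let $\sum_k\varphi(k)/k^2=\infty$. Then $\{\delta_n\}$ can be chosen so that $\sum_n\delta_n=\infty$, and the operator $T$ from Lemma \ref{lempowers} satisfies
$$\log\|T^{-k}\|\leq\varphi(k)\ \text{ for all }k\geq1,\qquad\liminf_{k\to\infty}\frac{\log\|T^{-k}\|}{\varphi(k)}>0.$$
\end{proposition}

\begin{proof}
The sequence $\varphi$ is unbounded. For $n\geq1$ set
$$k_n=\min\{k: \varphi(k)\geq2^{n+1}\},\qquad a_n=2^n/k_{n+1}.$$
Then $k_n\to\infty$ and $\varphi(k_n)\leq2^{n+1}+\varphi(1)$. For $k\geq j$ we have $\varphi(k)\leq\lceil k/j\rceil\varphi(j)\leq2k\varphi(j)/j$. Therefore, for $n\geq j$,
\begin{equation}\label{an}
a_n\leq\frac{\varphi(k_{n+1})}{4k_{n+1}}\leq\frac{\varphi(k_{j+1})}{2k_{j+1}}\leq(2+\varphi(1))a_j.
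\end{equation}
The first inequality shows that $a_n\to0$. Furthermore, $\sum_na_n=\infty$, because
$$\sum_{k\geq k_1}\frac{\varphi(k)}{k^2}\leq\sum_{n\geq1}2^{n+2}\sum_{k_n\leq k<k_{n+1}}\frac1{k^2}\leq\sum_{n\geq1}\frac{2^{n+3}}{k_n}.$$
Set $\delta_n=\kappa\min_{j\leq n}a_j$, where $\kappa\in(0,1/2]$ is so small that $\delta_1<1/2$ and $2k_1\delta_1\leq\varphi(1)$. By \eqref{an}, $a\,a_n\leq\delta_n\leq a_n/2$ with $a=\kappa/(2+\varphi(1))$. In particular, $\sum_n\delta_n=\infty$.

If $k<k_1$, then $\log\|T^{-k}\|\leq2k\delta_1\leq\varphi(k)$. Let $k_n\leq k<k_{n+1}$. Then $2k\delta_n\leq2^n$, and \eqref{upper} gives $\log\|T^{-k}\|\leq2^{n+1}\leq\varphi(k)$. If $n\geq2$, then $k\delta_{n-1}\geq a2^{n-1}$. So for large $k$, \eqref{lower} gives $\log\|T^{-k}\|\geq b2^{n-1}\geq b\varphi(k)/8$.
\end{proof}

The next lemma is not new; the argument goes back to Wermer \cite{wermer}.

\begin{lemma}\label{lemnec}
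If $T$ is an invertible quasianalytic contraction, then
$$\sum_{k\geq1}\frac{\log\|T^{-k}\|}{k^2}=\infty.$$
\end{lemma}

\begin{proof}
The weight $w(k)=\max(1,\|T^k\|)$ is submultiplicative on $\mathbb Z$. Suppose that the series converges. Then, by the Beurling--Domar theorem \cite{domar}, the algebra of functions $\psi$ on $\mathbb T$ with $\sum_k|\widehat\psi(k)|w(k)<\infty$ is regular. Let $(X,U)$ be a unitary asymptote of $T$, and let $\zeta_1$, $\zeta_2$ be different points of $\sigma(U)$. Choose $\psi$ in this algebra so that $\psi(\zeta_1)=1$ and $\psi=0$ on an open arc $\tau\ni\zeta_2$. Set $\psi(T)=\sum_k\widehat\psi(k)T^k$. Since $\psi(U)\neq0$ and $\bigcup_kU^{-k}X\cH$ is dense, $X\psi(T)=\psi(U)X\neq0$. But $E(\tau)X\psi(T)=0$ and $E(\tau)\neq0$. This contradicts \eqref{defquasi}.
\end{proof}

\begin{lemma}\label{lemrenorm}
Let $T\in\cL(\cH)$ be an invertible quasianalytic contraction, and let $c\geq\|T^{-1}\|$. Then $T$ is similar to a contraction $R$ with $\|R^{-1}\|=c$.
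\end{lemma}

\begin{proof}
Since $T$ is invertible and not unitary, $D=(I-TT^*)^{1/2}\neq0$. Take $0\neq x\in D\cH$. As $\sum_{k\geq0}\|DT^{*k}h\|^2\leq\|h\|^2$, the formula
$$\Lambda h=\sum_{k\geq0}(h,T^kx)\chi^k$$
defines $\Lambda\in\cL(\cH,H^2(\mathbb D))$. We have $\Lambda T^*=S^*\Lambda$, where $S$ is the shift on $H^2(\mathbb D)$, and $\Lambda^*p=p(T)x$ for polynomials $p$.

The range of $\Lambda$ is dense. Indeed, let $\Lambda^*g=0$, and let polynomials $p_j$ tend to $g$ in $H^2(\mathbb D)$ and a.e. on $\mathbb T$. Let $(X,U)$ be a unitary asymptote of $T$. The measure $\mu=(E(\cdot)Xx,Xx)$ is nonzero and absolutely continuous, and $\int|p_j|^2\dd\mu=\|X\Lambda^*p_j\|^2\to0$. By Fatou's lemma, $g$ vanishes on a set of positive measure. So $g=0$.

For $t\geq0$ consider the equivalent Hilbert norm $(\|h\|^2+t\|\Lambda h\|^2)^{1/2}$ on $\cH$. The operator $T^*$ is a contraction in this norm. The corresponding norm $N(t)$ of $(T^*)^{-1}$ is continuous in $t$, $N(0)=\|T^{-1}\|$, and
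$$N(t)^2\geq\frac{\|h\|^2+t\|\Lambda h\|^2}{\|T^*h\|^2+t\|S^*\Lambda h\|^2},\qquad h\neq0.$$
Since $\Lambda h$ can be arbitrarily close to $\mathbf 1$ and $S^*\mathbf 1=0$, we see that $N(t)\to\infty$. Choose $t$ with $N(t)=c$, and let $R$ be the adjoint of $T^*$ with respect to the new inner product.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $K\subset\clos\mathbb D$ be a compact set, and let $U$ be an a.c. unitary operator. A quasianalytic contraction $T$ with $\sigma(T)=K$ and with unitary asymptote $U$ exists if and only if $K$ is connected and $\sigma(U)\subset K$.

If these conditions hold and $0\notin K$, then the values of $\|T^{-1}\|$ for such contractions are exactly the numbers $c>1$ with $c\geq1/\dist(0,K)$.
\end{theorem}

\begin{proof}
\emph{Necessity} is known, and we recall the argument. The inclusion is \eqref{incl}. Suppose that $K$ is the union of disjoint nonempty compact sets $K_1$ and $K_2$, numbered so that $E(K_1\cap\mathbb T)\neq0$. Let $P_1$ be the Riesz projection of $T$ corresponding to $K_1$. Since $X$ intertwines the resolvents of $T$ and $U$, we have $XP_1=E(K_1\cap\mathbb T)X$. A nonzero vector from $\ker P_1$ violates \eqref{defquasi}. So $K$ is connected. If $0\notin K$, then $\|T^{-1}\|$ is not less than the spectral radius $1/\dist(0,K)$ of $T^{-1}$, and $\|T^{-1}\|>1$ because $T$ is not unitary.

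\emph{Sufficiency.} The set $\sigma=K\cap\mathbb T$ contains $\sigma(U)$. So $\mm(\sigma)>0$, and the support of $U$ can be taken inside $\sigma$. Proposition \ref{propk} with $r_0=0$ gives a $U_\sigma$-space $\cH$ which satisfies (A), (Q) and $\sigma(T_\cH)=K$. Theorem \ref{thmchange} gives the required contraction. If $c$ is prescribed, take $r_0=1/c$ instead. Then the inverse of the contraction obtained has norm at most $c$, and it remains to apply Lemma \ref{lemrenorm}.
\end{proof}

\begin{corollary}\label{cormain}
For every connected compact set $K\subset\clos\mathbb D$ and every Borel set $\beta\subset K\cap\mathbb T$ with $\mm(\beta)>0$ there is a quasianalytic contraction $T$ such that $\sigma(T)=K$ and $\pi(T)=\beta$. For every closed arc $J$ of positive length and every $c>1$ there is a quasianalytic contraction $T$ such that $\sigma(T)=\pi(T)=J$ and $\|T^{-1}\|=c$.
\end{corollary}

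\begin{proof}
Apply Theorem \ref{main} to $U_\beta$ and to $U_J$.
\end{proof}

\begin{theorem}\label{maingrowth}
Let $J$ be a closed arc or the whole circle, let $U$ be an a.c. unitary operator with $\sigma(U)\subset J$, and let $\varphi$ be an admissible sequence. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_{k\geq1}\varphi(k)/k^2=\infty$.
\item[(ii)] There are $b>0$ and a quasianalytic contraction $T$ with $\sigma(T)=J$ and with unitary asymptote $U$ such that
$$b\varphi(k)\leq\log\|T^{-k}\|\leq\varphi(k)\quad\text{for all }k\geq1.$$
\item[(iii)] There is an invertible quasianalytic contraction $T$ such that $\log\|T^{-k}\|=O(\varphi(k))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (ii) implies (iii), and (iii) implies (i) by Lemma \ref{lemnec}.

Suppose that (i) holds. After a rotation, $J$ is as in \eqref{arc}. Take $\{\delta_n\}$ from Proposition \ref{propphi}. The space $\cH$ from \eqref{arc} satisfies (A) and (Q) by Proposition \ref{propk} and Theorem \ref{thmq}. By Proposition \ref{propk}, Lemma \ref{lemaq} and \eqref{incl}, $\sigma(T_\cH)=J$. By Proposition \ref{propphi}, $\|T_\cH^{-k}\|\to\infty$. Theorem \ref{thmchange} gives a quasianalytic contraction $T$ with spectrum $J$ and unitary asymptote $U$ such that
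$$\tfrac12\log\|T_\cH^{-k}\|-\log2\leq\log\|T^{-k}\|\leq\log\|T_\cH^{-k}\|\leq\varphi(k).$$
By Proposition \ref{propphi}, the lower estimate in (ii) holds for large $k$. Since $\|T^{-k}\|\geq\|T^{-1}\|>1$, it holds for all $k$ after $b$ is decreased.
\end{proof}

\begin{remark}
Let $T$ be a quasianalytic contraction with $\sigma(T)\subset\mathbb T$. Then $\sigma(T)$ is a closed arc or the whole circle. The sequence $\log\|T^{-k}\|$ is positive, nondecreasing and subadditive, and it is $o(k)$ by the spectral radius formula. So admissibility is no restriction, and Theorem \ref{maingrowth} describes all the orders of growth that occur. For example, $\log\|T^{-k}\|$ can be of order $k/(\log k\log\log k)$, but cannot be $O(k/\log^2k)$.
\end{remark}

\begin{remark}
The existence theorem of \cite{gam} is the case of Theorem \ref{main} in which $K$ is a half-circle and $U=U_K$. Lemma \ref{lemrenorm} does not depend on Secs. 2--6, and it can also be applied directly to the contraction constructed in \cite{gam}.
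\end{remark}

\end{document}
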